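# Thermal demixing of asymmetric Bose-Bose mixtures: large-$N$ threshold and two-loop tricritical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dilute three-dimensional Bose mixture with arbitrary masses and repulsive short-range interactions is studied near its miscibility threshold. At order $1/N$ we obtain the spinodal and the binodal throughout the critical region of Bose-Einstein condensation. Thermal fluctuations lower the threshold by an amount that is fixed by the ratio $m_Aa_A/m_Ba_B$ and does not vanish with the gas parameter. Outside the critical region we calculate the free energy to two loops, one order beyond Popov theory and exactly in $N$. This shows that the demixing persists in the physical mixture, $N=1$, and gives the tricritical line at which condensation becomes discontinuous.

## I. Introduction

Mean-field theory decides the miscibility of two Bose condensates by the sign of one number,

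$$\delta=1-\frac{g_{AB}^2}{g_Ag_B},\tag{1}$$

where $g_A$, $g_B$ and $g_{AB}$ are the intra- and interspecies couplings. When $\delta$ is small, one combination of the densities costs almost no energy, and fluctuations take over. At zero temperature they produce droplets in attractive mixtures [1] and, for unequal components, mixed bubbles in repulsive ones [2].

The situation at finite temperature is less settled. Hartree-Fock [3] and Popov [4,5] theories predict that a mixture with $\delta>0$ separates on heating. For the symmetric mixture, Hryhorchak and Pastukhov [6] included the density fluctuations of non-condensed particles at order $1/N$ and found a much smaller unstable region. Path-integral Monte Carlo simulations of the symmetric mixture found no instability, which suggested that temperature does not change the condition for phase separation [7]. For unequal components the best available treatment is, to our knowledge, the Popov theory of Ref. [5]. It stops at one loop and fails close to condensation. The renormalization group allows both continuous and first-order behavior of two coupled order parameters [8], but the boundary between them has to be computed from the microscopic couplings.

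The aim of this paper is to find that boundary, using two controlled expansions. The first extends the analysis of Ref. [6] to arbitrary masses, intraspecies couplings and densities, and from local to global stability. It gives the threshold (21), which includes the critical region. The second goes one loop beyond Ref. [5] and gives the tricritical line (26) of the physical mixture. The reduction to a single soft direction is taken from Naidon and Petrov [2]. The mechanism is related to fluctuation-induced first-order transitions [9] and to the demixing of polymers of unequal stiffness [10].

## II. Model and method

We set $\hbar=k_B=1$ and use the model of Ref. [6], in which each sort $a=A,B$ comes in $N$ flavors $\sigma$:

$$S=\int d\tau\, d{\bf r}\left[\psi^*_{a\sigma}\Big(\partial_\tau-\frac{\nabla^2}{2m_a}-\mu_a\Big)\psi_{a\sigma}+\frac{g^0_{ab}}{2N}|\psi_{a\sigma}|^2|\psi_{b\sigma'}|^2\right].\tag{2}$$

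The physical mixture has $N=1$. The bare couplings are $g^0_{ab}=g_{ab}+N^{-1}g_{ab}^2\int_k(\varepsilon_a+\varepsilon_b)^{-1}+\dots$, where $\varepsilon_a=k^2/2m_a$ and $\int_k=\int d{\bf k}/(2\pi)^3$. Here $g_{aa}=g_a=4\pi a_a/m_a$ and $g_{AB}>0$. We label the sorts so that

$$R=\sqrt{m_Aa_A/m_Ba_B}\ \ge 1 .$$

Let $n_a$ be the density per flavor and $\nu_a=n_a-\zeta(3/2)(m_aT/2\pi)^{3/2}$ its excess over the ideal-gas critical value. In estimates, $a$ and $\lambda_T=\sqrt{2\pi/mT}$ denote a typical scattering length and thermal wavelength. Terms linear in the densities do not affect phase equilibrium and are dropped throughout.

The Legendre transform of the grand potential of Ref. [6] gives the free energy per flavor and unit volume,

$$f=\sum_af^{\rm id}_a+\frac12g_{ab}n_an_b+\frac1N\int_k\left\{\frac T2\sum_\omega\ln\det(1+g\Pi)+\frac12\sum_{a,b}\frac{g_{ab}^2n_an_b}{\varepsilon_a+\varepsilon_b}\right\}+\dots\tag{3}$$

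Both sorts are condensed when $\nu_A,\nu_B>0$. There the ideal-gas terms $f_a^{\rm id}$ do not depend on density, and the diagonal polarization matrix has elements

$$\Pi_a=\nu_aP_a+\Pi^T_a,\qquad P_a=\frac{2\varepsilon_a}{\omega^2+\varepsilon_a^2}.\tag{4}$$

The bubble $\Pi_a^T$ of the saturated thermal cloud is also independent of density. For $\omega=0$ and $k\lambda_T\ll1$ it equals $m_a^2T/2k$. Omitting it from Eq. (3) gives the one-loop free energy for any $N$.

Following Ref. [2], we introduce

$$x=\sqrt{g_A}\,\nu_A,\qquad W=\sqrt{g_A}\,\nu_A+\sqrt{g_B}\,\nu_B .\tag{5}$$

The mean-field energy becomes $W^2/2-(\delta/2+\delta^2/8+\dots)\,x(W-x)$. At $\delta=0$ the leading part of $f$ is convex, and it is flat only along the segments $W={\rm const}$, $0\le x\le W$. Beyond their ends it rises as $|\nu_a|^3$. For $\delta\sim1/N$ a phase can therefore move past an end only by $O(N^{-1/2})$, which changes $f$ by $O(N^{-3/2})$. Phase equilibrium at order $1/N$ is thus given by the convex envelope of $f$ on a segment.

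To go beyond one loop at finite $N$, we take $T\gg g_an_a$ and separate the zero Matsubara frequency [11,12]. Writing $\psi=\sqrt{m_aT}(\varphi_1+i\varphi_2)$ for each flavor gives two real $2N$-component fields with action

$$\int d{\bf r}\left[\tfrac12(\nabla\varphi_a)^2+\tfrac12r_a\varphi_a^2+\tfrac18u_{ab}\varphi_a^2\varphi_b^2\right],\tag{6}$$

where

$$u_{aa}=e_a^2,\qquad u_{AB}=e_Ae_B\sqrt{1-\delta},\qquad e_a=2m_a\sqrt{Tg_a/N}.$$

In dimensional regularization $\rho_a\equiv\langle\varphi_a^2\rangle=N\nu_a/m_aT$. We define

$$M^2=\sum_ae_a^2\rho_a=4(m_Ag_A\nu_A+m_Bg_B\nu_B),\qquad c_a=\frac{e_a^2\rho_a}{M^2},\qquad p_j=\sum_ac_ae_a^j .\tag{7}$$

The loop parameter is $\eta=e_B^2/4\pi M$, with $R$ held fixed. It is of order $(a/\lambda_T)^{1/2}$ when $\nu_a\lambda_T^3\sim1$. We count $\delta$ as $O(\eta)$.

The free energy $F=Nf/T$ is the stationary value of the effective potential minus $r_a\rho_a/2$. Write the squared background fields as $\rho_a+\xi_a$, and replace $r_a$ by $z_a=r_a+\frac12u_{ab}(\rho_b+\xi_b)$. Then

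$$F=\tfrac18u_{ab}\rho_a\rho_b+\tfrac12z_a\xi_a-\tfrac18u_{ab}\xi_a\xi_b+V_1+V_2,\tag{8}$$

where $V_1$ and $V_2$ are the one- and two-loop potentials, and $F$ is stationary in $\xi_a$ and $z_a$.

At $\delta=z_a=\xi_a=0$ there is one massive mode, of mass $M$, and there are $4N-1$ massless ones. The unit vector $\hat h$ of the massive mode has weight $c_a$ in sort $a$. A mode of mass $M$ contributes $-M^3/12\pi$, so first-order perturbation of the eigenvalue gives

$$V_1=-\frac{M^3}{12\pi}-\frac{M}{8\pi}\Big[\sum_a(e_a^2\xi_a+c_az_a)-\delta M^2c_Ac_B\Big].\tag{9}$$

The other modes acquire squared masses $O(\eta M^2)$. Their small-momentum contribution is $O(\eta^{3/2}M^3)$, below the order $\eta M^3$ that we keep. We return to it in Sec. III B.

The two-loop graphs can be evaluated at $\delta=z_a=\xi_a=0$. Let $E$ be the $4N\times4N$ diagonal matrix with entries $e_a$. The quartic vertex of the massive mode is $3p_1^2$, so the figure-eight graph equals $\frac38p_1^2(M/4\pi)^2$.

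The cubic vertex is $M(E_{ij}\hat h_k+E_{jk}\hat h_i+E_{ki}\hat h_j)$. Its squares, summed over sunset graphs with three, two and one massive lines, are respectively

$$9M^2p_1^2,\qquad 12M^2(p_2-p_1^2),\qquad 3M^2({\rm Tr}E^2-2p_2+p_1^2).$$

A sunset with $j$ massive lines has weight $-\frac1{12}$ and integral $\ln(\Lambda/jM)/16\pi^2$, where $\Lambda$ is a renormalization scale [13]. Hence

$$V_2=\frac{M^2}{16\pi^2}\left[\frac38p_1^2+\frac34p_1^2\ln3+(p_2-p_1^2)\ln2+\frac14({\rm Tr}E^2+2p_2)\ln\frac M\Lambda\right].\tag{10}$$

Stationarity in $z_a$ gives $\xi_a=Mc_a/4\pi$. The terms of Eq. (8) containing $\xi_a$ or $z_a$ then add up to $-(M/4\pi)^2(p_1^2/8+p_2/2)$.

We now put $s=e_A\rho_A$, $w=e_A\rho_A+e_B\rho_B$ and $\Delta=e_A-e_B$. The pair $(s,w)$ is proportional to $(x,W)$, and

$$M^2=e_Bw+\Delta s,\quad M^2p_1=e_BM^2+e_A\Delta s,\quad M^2p_2=e_B^2M^2+e_A(e_A^2-e_B^2)s .\tag{11}$$

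All three expressions are linear in the densities, so $\Lambda$ drops out. The result is

$$\begin{aligned}F={}&\frac{w^2}{8}-s(w-s)\left[\frac\delta8+\frac{\delta^2}{32}-\frac{\delta\, e_Ae_B}{8\pi M}\right]-\frac{M^3}{12\pi}+\frac{b\,e_A^2\Delta^2s^2}{16\pi^2M^2}\\&+\frac{KM^2+2e_A(e_A^2-e_B^2)s}{64\pi^2}\,\ln M-\frac{\delta_q\,s^2}{8},\end{aligned}\tag{12}$$

with $b=\frac14+\frac34\ln3-\ln2$ and $K=2N(e_A^2+e_B^2)+2e_B^2$.

The last term of Eq. (12) restores the nonzero frequencies. At this order they only renormalize the parameters of Eq. (6), and so add to $f$ a quadratic form in the densities. This form is of one-loop order and can be read from Eq. (3). It equals $-\sum_{a,b}\gamma_{ab}g_{ab}^2\nu_a\nu_b/2N$, where

$$\gamma_{ab}=\int_k\Big[\frac T2\sum_{\omega\ne0}P_aP_b-\frac1{\varepsilon_a+\varepsilon_b}\Big]=2\int_k\frac{\varepsilon_b\tilde n_a-\varepsilon_a\tilde n_b}{\varepsilon_b^2-\varepsilon_a^2}$$

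and $\tilde n_a=(e^{\varepsilon_a/T}-1)^{-1}-T/\varepsilon_a$. Since $\int_k\tilde n_a/\varepsilon_a=2\zeta(1/2)(m_a/2\pi)^{3/2}\sqrt T$, we obtain

$$\gamma_{ab}=\frac{4\zeta(1/2)\sqrt T}{(2\pi)^{3/2}}\,m_am_b\,\frac{m_a^{3/2}-m_b^{3/2}}{m_a^2-m_b^2},\tag{13}$$

with the limit understood for equal masses. Only the curvature of this form along the segment matters, and it is $-\delta_q$ with

$$\delta_q=\frac1N\left(g_A\gamma_{AA}+g_B\gamma_{BB}-2\sqrt{g_Ag_B}\,\gamma_{AB}\right).\tag{14}$$

For $m_A=m_B$ this is $\delta_q=6\zeta(1/2)(\sqrt{a_A}-\sqrt{a_B})^2/N\lambda_T$.

## III. Results for asymmetric mixture

### A. Stability

For $\delta\sim1/N$ we may put $\delta=0$ in the fluctuation term of Eq. (3). The determinant then equals $D=1+g_A\Pi_A+g_B\Pi_B$. It is linear in $x$, with slope $Q=\sqrt{g_A}P_A-\sqrt{g_B}P_B$. Using $\int\frac{d\omega}{2\pi}P_aP_b=2/(\varepsilon_a+\varepsilon_b)$, we find at any temperature

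$$\frac{\partial^2f}{\partial x^2}=\delta-\delta_c,\qquad \delta_c=\frac1{2N}\int_k\left[T\sum_\omega\frac{Q^2}{D^2}-\int\frac{d\omega}{2\pi}\,Q^2\right].\tag{15}$$

At $T=0$ the sum becomes an integral. Since $D\ge1$, we have $\delta_c\le0$ for all masses. A mixture with $\delta>0$ is therefore miscible in its ground state, in agreement with Ref. [2], and any demixing found below is thermal.

For $T\lesssim g_an_a$, $\delta_c$ is of order $\sqrt{na^3}$ and vanishes in the dilute limit. For $T\gg g_an_a$, the term $\omega=0$ gives $\delta_c$ up to $O(a/\lambda_T)$. In this term

$$Q=\frac{4(m_A\sqrt{g_A}-m_B\sqrt{g_B})}{k^2},\quad D=1+\frac\kappa k+\frac{M^2}{k^2},\quad\kappa=\frac T2(m_A^2g_A+m_B^2g_B).\tag{16}$$

The critical region is $M\lesssim\kappa$. Substituting $k=\kappa q$ gives the spinodal

$$\delta_c=\frac{8}{\pi^2N}\,\frac{(R-1)^2}{R^2+1}\,\Phi\!\left(\frac{M^2}{\kappa^2}\right),\qquad\Phi(y)=\int_0^\infty\frac{q^2\,dq}{(q^2+q+y)^2}.\tag{17}$$

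To evaluate $\Phi$, let $I(y)=\int_0^\infty dq/(q^2+q+y)=2\arctan(v)/v$, where $v=\sqrt{4y-1}$. A rescaling of $q$ shows that $\Phi=-yI'(y)$, so

$$\Phi(y)=\frac1{4y-1}\left[\frac{4y\arctan\sqrt{4y-1}}{\sqrt{4y-1}}-1\right],\tag{18}$$

continued analytically to $y<1/4$. The function decreases monotonically from $\Phi(0)=1$, and

$$\Phi(y)=\frac{\pi}{4\sqrt y}-\frac1{2y}+\dots\qquad(y\gg1).\tag{19}$$

Positive curvature guarantees only local stability. A homogeneous state $x$ is globally stable if the tangent there lies below $f$ at every $x'\in[0,W]$. The gap between the graph and the tangent is

$$(x'-x)^2\int_0^1dt\;t\,\big[\delta-\delta_c\big(x'+t(x-x')\big)\big].$$

For $R>1$, $M^2$ grows along the segment, so $\delta_c$ decreases with its argument. The integral therefore increases with $x'$, and the decisive point is $x'=0$. The homogeneous mixture is stable precisely when $\delta\ge\delta_b$, where

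$$\delta_b=\frac{16}{\pi^2N}\,\frac{(R-1)^2}{R^2+1}\int_0^1dt\;t\;\Phi\!\left(\frac{M_0^2+t(M^2-M_0^2)}{\kappa^2}\right)\tag{20}$$

and $M_0^2=4m_B\sqrt{g_B}\,W$ is the value of $M^2$ at $x=0$.

For $\delta<\delta_b$ the mixture separates. One phase lies at $x=0$ and has no $A$ condensate. The other lies at the solution of $\delta_b(x)=\delta$, or at $x=W$ if there is none.

The supremum of Eq. (20) is approached where both condensates vanish. Hence, at order $1/N$, a dilute mixture has a miscibility gap at some temperature and densities if and only if $\delta<\delta_*$, with

$$\boxed{\ \delta_*=\frac{8}{\pi^2N}\,\frac{\big(\sqrt{m_Aa_A}-\sqrt{m_Ba_B}\big)^2}{m_Aa_A+m_Ba_B}\ }\tag{21}$$

Neither the temperature nor the gas parameter appears here. Dilution narrows the range of densities over which the shift is large, but does not reduce its maximum. Popov theory cannot give this result, because it keeps only the first term of Eq. (19), which diverges at $y=0$.

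For $M_0\gg\kappa$ that first term suffices, and Eq. (20) reduces to

$$\delta_b=\frac{4T(m_A\sqrt{g_A}-m_B\sqrt{g_B})^2}{3\pi N}\,\frac{M+2M_0}{(M+M_0)^2}.\tag{22}$$

This is the one-loop limit, valid for every $N$. It has the same algebraic form as the one-dimensional zero-temperature result of Ref. [2]. Well below the condensation temperatures $\nu_a\simeq n_a$, so Eq. (22) gives a demixing temperature proportional to $\delta$.

The shift (21) vanishes when $m_Aa_A=m_Ba_B$, which includes the symmetric mixture. The instability found for that mixture in Ref. [6] has a different origin. With $g_\pm=g_A\pm g_{AB}$, the zero-frequency part of the stability condition of Ref. [6] at $\nu_a=0$ is

$$g_-\left[1-\frac{8}{\pi^2N}\,\frac{g_+}{g_+-g_-}\ln\frac{g_+}{g_-}\right]>0 .\tag{23}$$

It fails only when the $1/N$ correction is as large as the leading term, which is outside the range of the expansion. In Eq. (15), by contrast, both competing terms are $O(1/N)$ and everything omitted is smaller. Our result is thus consistent with the simulations of Ref. [7], but shows that their conclusion does not extend to $R\ne1$.

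### B. Bose-Einstein condensation

We now keep $N$ arbitrary and use Eq. (12) with $R>1$. The miscibility gap opens at $s=0$, where sort $A$ condenses in the presence of the $B$ condensate. At fixed $\mu_B$, the coefficient of $|\psi_A|^4$ in the Landau potential is proportional to $F_{ss}-F_{sw}^2/F_{ww}$. The transition becomes discontinuous when this coefficient changes sign.

Put $\ell=1/4\pi M$, where now $M^2=e_Bw=4m_Bg_B\nu_B$. Differentiating Eq. (12) at $s=0$ gives

$$\begin{aligned}4F_{ss}={}&\delta+\frac{\delta^2}4-\delta_q-\Delta^2\ell-2\delta\,e_A(e_A+e_B)\ell\\&+\Delta^2\ell^2\Big[8be_A^2+\frac K2+2e_A(e_A+e_B)\Big].\end{aligned}\tag{24}$$

The other derivatives are needed only to leading order: $F_{ww}=1/4$ and $F_{sw}=-\delta/8-e_B\Delta\ell/4$.

At first order the coefficient vanishes for $\delta=\Delta^2\ell$. We insert this value in the second-order terms. The two terms containing $e_A(e_A+e_B)$ cancel, and $4F_{sw}^2/F_{ww}=\Delta^2\ell^2(e_A+e_B)^2/4$. The tricritical line is therefore

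$$\delta_t=\Delta^2\ell-\Delta^2\ell^2\left[\Big(N+2+\ln\frac{729}{256}\Big)e_A^2+(N+1)e_B^2-e_Ae_B\right]+\delta_q .\tag{25}$$

The two expansions can be checked against each other. Since $N(e_A^2+e_B^2)=8\kappa$, the first two terms of Eq. (25) become $\Delta^2/4\pi M-\Delta^2\kappa/2\pi^2M^2$ at large $N$. The prefactor of $\Phi$ in Eq. (17) equals $\Delta^2/\pi^2\kappa$, so Eq. (19) gives exactly the same two terms.

For the physical mixture $\eta=m_BT\sqrt{a_B/\pi\nu_B}$, and

$$\boxed{\ \delta_t=(R-1)^2\,\eta\left\{1-\left[\Big(3+\ln\frac{729}{256}\Big)R^2-R+2\right]\eta\right\}+\delta_q\ }\tag{26}$$

For $\nu_B\lambda_T^3\lesssim1$ the error is $O(\eta^3)$, up to possible logarithms. Popov theory contains the terms $(R-1)^2\eta$ and $\delta_q$. The two-loop term is as large as $\delta_q$ when $\nu_B\lambda_T^3\sim1$, and dominates it closer to the condensation of $B$. It always reduces the shift.

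Equation (12) also gives the whole binodal to this order. One replaces $w$ by $4\partial F/\partial w$, which is equal in coexisting phases. This adds $-2(\delta s/8+e_BM/8\pi)^2$ to $F$, and the tangent construction with the endpoint $s=0$ applies as before.

Hartree-Fock and Popov theories produce a spurious discontinuous condensation even in a one-component gas, so the soft fluctuations omitted from Eq. (12) must be examined. Near the line (25), the potential of the $A$ field has the form

$$\tfrac12m_*^2\varphi_A^2+u_4\varphi_A^4+u_6\varphi_A^6,\qquad u_4\simeq\frac{e_A^2}{8}(\delta-\delta_t),\qquad u_6\simeq\frac{e_A^3\Delta^3}{192\pi M^3}.\tag{27}$$

The sextic coupling is positive for $R>1$ and is of order $\eta^3$. For $u_4<0$, coexistence occurs at $m_*^2=u_4^2/2u_6$. The loop parameter of the soft field is then

$$|u_4|/m_*=\sqrt{2u_6}=O(\eta^{3/2}).$$

It is small and does not grow as the tricritical point is approached. The Goldstone modes of $B$ couple only through gradients and are irrelevant. The jump therefore occurs before sort $A$ enters its own critical region, unlike the spurious jump, which lies inside that region.

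Expanding Eq. (22) near $x=0$ gives the jump of the $A$ condensate density to leading order in $\eta$:

$$n_{0A}=\frac{3\nu_B}{R-1}\sqrt{\frac{g_B}{g_A}}\left(1-\frac{\delta}{\delta_t}\right),\qquad 0<1-\frac{\delta}{\delta_t}\ll1.\tag{28}$$

Finally, fix $R>1$ and a sufficiently small $\delta>0$, and let $a/\lambda_T\to0$. Equation (26) still has a solution, $\eta\simeq\delta/(R-1)^2$, inside the range of the loop expansion. The survival of the threshold shift in the dilute limit therefore holds at $N=1$ as well.

## IV. Summary

We have determined when heating separates a dilute Bose mixture whose ground state is miscible. At order $1/N$, the spinodal (17), the binodal (20) and the universal threshold (21) cover the entire critical region. The two-loop free energy (12), exact in $N$, establishes thermal demixing in the physical mixture whenever $m_Aa_A\ne m_Ba_B$ and $\delta$ is sufficiently small. It gives the tricritical line (26) one order beyond Popov theory. The sort with the larger product $ma$ is the one whose condensation first becomes discontinuous.

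These are controlled asymptotic results rather than mathematical theorems, and the numerical value of $\delta_*$ at $N=1$ is not fixed by them. For the $^{39}$K–$^{41}$K mixture discussed in Ref. [2], $R\approx2.7$, and setting $N=1$ in Eq. (21) gives $\delta_*\approx0.28$. This is probably too large, because the exact second-order coefficient in Eq. (26) is about $29$, against $R^2+1\approx8$ from the large-$N$ formula. A classical-field simulation of the action (6) could determine the function $\delta_*(R)$ at $N=1$, with Eq. (26) as a benchmark.

## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] P. Naidon and D. S. Petrov, Phys. Rev. Lett. **126**, 115301 (2021); arXiv:2008.05870.

[3] B. Van Schaeybroeck, Physica A **392**, 3806 (2013).

[4] M. Ota, S. Giorgini, and S. Stringari, Phys. Rev. Lett. **123**, 075301 (2019).

[5] M. Ota and S. Giorgini, Phys. Rev. A **102**, 063303 (2020); arXiv:2008.05246.

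[6] O. Hryhorchak and V. Pastukhov, arXiv:1904.12351.

[7] G. Spada, L. Parisi, G. Pascual, N. G. Parker, T. P. Billam, S. Pilati, J. Boronat, and S. Giorgini, SciPost Phys. **15**, 171 (2023); arXiv:2211.09574.

[8] P. Calabrese, A. Pelissetto, and E. Vicari, Phys. Rev. B **67**, 054505 (2003).

[9] B. I. Halperin, T. C. Lubensky, and S.-K. Ma, Phys. Rev. Lett. **32**, 292 (1974).

[10] G. H. Fredrickson, A. J. Liu, and F. S. Bates, Macromolecules **27**, 2503 (1994).

[11] G. Baym, J.-P. Blaizot, and J. Zinn-Justin, Europhys. Lett. **49**, 150 (2000).

[12] P. Arnold, G. Moore, and B. Tomášik, Phys. Rev. A **65**, 013606 (2001).

[13] K. Farakos, K. Kajantie, K. Rummukainen, and M. Shaposhnikov, Nucl. Phys. B **425**, 67 (1994).
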